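\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ee}{{\bf e}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

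\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Twisted modules associated with vertex algebroids:\\[2pt]
arbitrary automorphisms and fixed points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V_B$ be the $\N$-graded vertex algebra associated with a vertex $A$-algebroid $B$. For an arbitrary automorphism $g$ of $B$, we classify the graded simple $g$-twisted $V_B$-modules in terms of explicit Lie algebroids. We also determine when such modules exist. For $g$ of finite order, they exist if and only if $g$ has a fixed point on $\Spec A$. For algebras of chiral differential operators we describe all lower bounded twisted modules, as modules for twisted differential operators on a fixed locus.
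\end{abstract}

\section{Introduction}

In an $\N$-graded vertex algebra, the subspace of degree zero is a commutative algebra $A$, and the subspace of degree one is a vertex $A$-algebroid $B$. Gorbounov, Malikov and Schechtman \cite{GMS} showed that every vertex algebroid arises in this way from a universal vertex algebra $V_B$. Universal affine vertex algebras, $\beta\gamma$ systems and algebras of chiral differential operators are all of this form.

Li and Yamskulna classified the graded simple $V_B$-modules in \cite{LY1}. In \cite{LY2} they treated twisted modules for an automorphism $g$ of finite order. Writing $A^0$ and $B^0$ for the invariants of $g$, they proved that the graded simple $g$-twisted modules correspond to those simple modules for the Lie algebroid $B^0/A^0\partial A^0$ which satisfy two families of relations. Automorphisms of infinite order are not covered by this theorem. The theorem also does not say whether the relations, one family of which is inhomogeneous, can be satisfied by a nonzero module.

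Twisted modules for automorphisms of infinite order, whose vertex operators may involve logarithms, were introduced by Huang \cite{H} and developed in \cite{Ba,HY,Iw}. Affine vertex algebras were treated in this generality in \cite{Ba,Y}. Genra \cite{G} computed the twisted Zhu algebras of freely generated pregraded vertex algebras, for diagonalizable automorphisms with eigenvalues of modulus one. For chiral differential operators, untwisted modules were identified with $D$-modules by Arakawa, Chebotarov and Malikov \cite{ACM} (see also \cite{C}), and twisted sectors for finite groups were constructed by Frenkel and Szczesny \cite{FS}. A general $V_B$, however, need not be freely generated or have a conformal vector, and $A$ may be singular, nonreduced or infinitely generated.

Let $B$ be any vertex $A$-algebroid and let $g$ be a locally finite automorphism of $B$. Write $g=\sigma e^{2\pi\ii\cN}$, where $\sigma$ is a semisimple automorphism with eigenvalues of modulus one and $\cN$ is a derivation commuting with $\sigma$. There is a canonical such splitting, and every splitting gives a notion of graded twisted module. We construct a Lie algebroid $\fl_g$ over the fixed point scheme of $\sigma$, with a central element $\ee$. We prove that the graded simple $g$-twisted $V_B$-modules correspond bijectively to the simple $\fl_g$-modules on which $\ee$ acts as $1$ (Theorem \ref{tclass}). The theorem of \cite{LY2} is the case where $g=\sigma$ has finite order and $\cN=0$. We then remove the assumption of local finiteness (Theorem \ref{tall}).

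Next we prove that nonzero graded twisted modules exist if and only if $\ee$ is nonzero in some fibre of $\fl_g$, and that this is so at every fixed point of $g$ (Theorem \ref{texist}). In particular, for $g$ of finite order they exist exactly when $g$ has a fixed point on $\Spec A$. Examples show that these statements are sharp. Finally, for chiral differential operators, we prove that the whole category of lower bounded twisted modules is equivalent to the category of modules for an algebra of twisted differential operators on the fixed locus of $\sigma$ (Theorem \ref{tcdo}).

The construction of modules by induction follows the plan of \cite{LY1,LY2}, with Bakalov's Borcherds identity in place of the twisted Jacobi identity. The existence theorem combines a trace formula with coinduction from an isotropy algebra, a classical device (see \cite{Bl}). Simple twisted modules which have no lower bounded grading for any splitting are not classified here.

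The paper is arranged as follows. Section 2 collects the facts we need on vertex algebroids and twisted modules. Section 3 contains the classification, Section 4 the existence theorem, and Section 5 the results on chiral differential operators.

\section{Preliminaries}

We begin with vertex algebroids and their vertex algebras, and then turn to twisted modules. Throughout, $A$ is a commutative associative $\C$-algebra with identity $e$, and $\D v=v_{-2}\one$ is the translation operator of a vertex algebra.

\begin{de}
A {\em vertex $A$-algebroid} is a Leibniz algebra $(B,[\cdot,\cdot])$ with a bilinear map $A\times B\to B$, $(a,b)\mapsto a*b$, a Leibniz algebra homomorphism $\pi:B\to\Der A$, a symmetric bilinear map $\<\cdot,\cdot\>:B\times B\to A$ and a linear map $\partial:A\to B$, such that $e*b=b$, $\pi\partial=0$ and
\begin{gather}
a*(a'*b)-(aa')*b=\pi(b)(a)*\partial a'+\pi(b)(a')*\partial a,\label{v1}\\
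[b',a*b]=\pi(b')(a)*b+a*[b',b],\label{v2}\\
\<a*b,b'\>=a\<b,b'\>-\pi(b)\pi(b')a,\label{v3}\\
\pi(a*b)=a\pi(b),\qquad [b,b']+[b',b]=\partial\<b,b'\>,\nonumber\\
\pi(b)\<b',b''\>=\<[b,b'],b''\>+\<b',[b,b'']\>,\nonumber\\
\partial(aa')=a*\partial a'+a'*\partial a,\qquad [b,\partial a]=\partial(\pi(b)a),\qquad \<b,\partial a\>=\pi(b)a\nonumber
\end{gather}
for $a,a'\in A$ and $b,b',b''\in B$.
\end{de}

Set $C=A\oplus B$, $a*a'=aa'$ and $\pi(A)=0$. Define products $u_jv$ on $C$ for $j\ge0$ by
$$b_0b'=[b,b'],\qquad b_1b'=\<b,b'\>,\qquad b_0a=-a_0b=\pi(b)a,$$
all other products being zero. An {\em automorphism} of $B$ is a linear bijection of $C$ which preserves $A$, $B$, $\partial$ and all these operations. {\em Derivations} are defined in the same way by the Leibniz rule.

\begin{de}
A {\em Lie $A$-algebroid} is a Lie algebra $\fl$ which is an $A$-module and acts on $A$ by derivations, so that $[l,al']=l(a)l'+a[l,l']$ and $(al)(a')=a\,l(a')$. A {\em module} for $\fl$ is a space $U$ which is a module for both $A$ and the Lie algebra $\fl$, so that $l(aw)-a(lw)=l(a)w$ and $(al)w=a(lw)$.
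\end{de}

The following facts are taken from \cite{GMS}, \cite{LY1} (see Lemma 4.2 there for (2)) and \cite[Section 2]{LY2}.

\begin{prop}\label{pvb}
(1) There is an $\N$-graded vertex algebra $V_C$ generated by $C$, with $A$ in degree $0$ and $B$ in degree $1$, in which the products $u_jv$ $(u,v\in C$, $j\ge0)$ are the given ones and $\D a=\partial a$. It is universal among vertex algebras with these relations.

(2) The subspace $E={\rm span}\{e-\one,\ a_{-1}u-a*u\mid a\in A,\ u\in C\}$ of $V_C$ satisfies $u_jE\subset E$ for $u\in C$ and $j\ge0$.

(3) The quotient $V_B$ of $V_C$ by the ideal generated by $E$ is $\N$-graded, with $(V_B)_{(0)}=A$ and $(V_B)_{(1)}=B$.

(4) Every automorphism of $B$ extends uniquely to $V_C$ and to $V_B$.
\end{prop}

A {\em logarithmic field} on a space $W$ is a finite sum of series $\phi(x)x^{\lambda}(\log x)^k$, with $\phi(x)\in\Hom(W,W((x)))$, $\lambda\in\C$ and $k\in\N$. Two such fields are {\em local} if $(x_1-x_2)^r[\phi(x_1),\psi(x_2)]=0$ for some $r\in\N$. Their $n$-th product is then $0$ for $n\ge r$, and for $n<r$ it is
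$$\frac{1}{(r-1-n)!}\,\partial_{x_1}^{\,r-1-n}\big((x_1-x)^r\phi(x_1)\psi(x)\big)\Big|_{x_1=x}.$$
The substitution $x\mapsto e^{-2\pi\ii}x$ acts on logarithmic fields, and this action is locally finite.

\begin{de}\label{dtw}
Let $g$ be an automorphism of a vertex algebra $V$. A {\em $g$-twisted $V$-module} is a space $W$ with a linear map $v\mapsto Y_W(v,x)$ from $V$ to a space of mutually local logarithmic fields on $W$, which sends $\one$ to $1_W$, respects all $n$-th products, and satisfies $Y_W(gv,x)=Y_W(v,e^{-2\pi\ii}x)$.
\end{de}

This is the definition of \cite{Ba}, with $g^{-1}$ in place of $g$. For $g$ of finite order it is the usual notion. Bakalov also allows fields of unbounded degree in $\log x$. These cannot occur when $g$ is locally finite \cite[Section 4]{Ba}, and we do not consider them. Note that the kernel of $Y_W$ is an ideal of $V$.

\begin{de}
A {\em splitting} of a locally finite automorphism $g$ of $B$ is a factorization $g=\sigma e^{2\pi\ii\cN}$, where $\sigma$ is a semisimple automorphism of $B$ with eigenvalues of modulus one and $\cN$ is a locally finite derivation of $B$ commuting with $\sigma$.
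\end{de}

The {\em canonical splitting} is given on the generalized $\lambda$-eigenspace of $g$ by
$$\sigma=\lambda/|\lambda|,\qquad 2\pi\ii\,\cN=\log|\lambda|+\log(\lambda^{-1}g).$$
It is a splitting because eigenvalues multiply under the operations of $C$, and the logarithm of a locally unipotent automorphism is a derivation. It has $\cN=0$ if $g$ has finite order.

Fix a splitting, and let $V$ be $V_C$ or $V_B$. By Proposition \ref{pvb}(4), $\sigma$ and the automorphisms $e^{s\cN}$ act on $V$, hence so does $\cN$. For $\alpha\in\R/\Z$, a superscript $\alpha$ denotes the eigenspace of $\sigma$ with eigenvalue $e^{2\pi\ii\alpha}$. An element is {\em homogeneous} if it lies in some $V^{\alpha}_{(p)}$.

\begin{prop}[{\cite[Sections 3--5]{Ba}}]\label{pbak}
(1) A space of mutually local logarithmic fields on $W$, stable under $x\mapsto e^{-2\pi\ii}x$, generates a vertex algebra $V'$ of such fields, with $\D=d/dx$. This substitution is an automorphism $g'$ of $V'$, and $W$ is a faithful $g'$-twisted $V'$-module.

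(2) On a $g$-twisted $V$-module $W$ there are operators $v(m)$, for $v\in V^\alpha$ and $m\in\alpha$, linear in $v$ and killing any given vector for large $m$, such that
\begin{equation}\label{emodes}
Y_W(v,x)=\sum_{m\in\alpha}(x^{-\cN}v)(m)\,x^{-m-1}.
\end{equation}
They satisfy $(\D v)(m)=-((m+\cN)v)(m-1)$. For $u\in V^\alpha$, $v\in V^\beta$, $m\in\alpha$, $k\in\beta$ and $n\in\Z$,
\begin{multline}\label{ebor}
\sum_{j\ge0}\Big(\big(\tbinom{m+\cN}{j}u\big)_{n+j}v\Big)(m+k-j)\\
=\sum_{j\ge0}(-1)^j\binom nj\big(u(m+n-j)v(k+j)-(-1)^nv(k+n-j)u(m+j)\big).
\end{multline}
\end{prop}

Bakalov proves (2), for any vertex algebra with a locally finite automorphism, using the Jordan decomposition of $g$. There $\cN$ is locally nilpotent and $\alpha$ ranges over $\C/\Z$. Passing to a splitting only relabels the modes: for $v$ in the generalized $\mu$-eigenspace of our $\cN$, our $v(m)$ is his mode with index $m+\mu$. Equivalently, our modes are those for the connection with residue $\cN$ in the formalism of \cite{Iw}. The case $n=0$ of (\ref{ebor}) is the {\em commutator formula}.

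For $v\in V_{(p)}^\alpha$ we set $\deg v(m)=p-m-1$. If $\alpha=0$ we write $o(v)=v(p-1)$, and we extend $o$ linearly to $V^0$.

\begin{lem}\label{lgen}
Let $S$ be $A$ or $C$, and let $v$ be a homogeneous element of the vertex subalgebra generated by $S$. On any given vector of a $g$-twisted module, $v(m)$ acts as a finite linear combination of products of modes of $S$, each of total degree $\deg v(m)$.
\end{lem}

\begin{proof}
We use induction on the length of a monomial $v=u_nv'$ with $u\in S$ and, for fixed $v'$, descending induction on $n$. The second induction starts because $S_nv'=0$ for large $n$. The inductive step is (\ref{ebor}), whose terms with $j>0$ on the left involve only $S_{n+j}v'$.
\end{proof}

Applying the lemma also to direct sums, we see that submodules, homomorphisms and gradings may be tested on the modes of $C$.

\begin{de}
A $g$-twisted module $W$ is {\em lower bounded} if it admits a decomposition $W=\coprod_{h\ge0}W(h)$, with $h$ real, such that $v(m)W(h)\subset W(h+\deg v(m))$. It is {\em graded} if such a decomposition is given, with $W(0)\ne0$ unless $W=0$. A vector is {\em singular} if it is killed by all modes of $C$ of negative degree. The space of singular vectors is denoted by $\Sing W$.
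\end{de}

For the canonical splitting, the condition says that the coefficient of $x^{-n-1}(\log x)^k$ in $Y_W(v,x)$, $v\in V_{(p)}$, raises degrees by $p-{\rm Re}\,n-1$. In this form it makes sense for every automorphism of $B$.

\section{Classification of graded simple twisted modules}

Until Theorem \ref{tall}, we fix a locally finite automorphism $g$ of $B$ with a splitting $(\sigma,\cN)$. We first describe twisted $V_C$-modules by a Lie algebra, and then extract a Lie algebroid from its degree zero part.

Let $\Lie_g$ be spanned by symbols $u(m)$, for $u\in C^\alpha$ and $m\in\alpha$, which are linear in $u$ and subject to
\begin{equation}\label{erel}
(\partial a)(m)=-((m+\cN)a)(m-1)\qquad(a\in A^\alpha).
\end{equation}
Set
\begin{equation}\label{ebr}
[u(m),v(k)]=(u_0v)(m+k)+\big(((m+\cN)u)_1v\big)(m+k-1).
\end{equation}

\begin{lem}
With this bracket, $\Lie_g$ is an $\R$-graded Lie algebra.
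\end{lem}

\begin{proof}
Let $\mathcal O$ be the algebra spanned by the $t^\lambda(\log t)^k$, viewed as a commutative vertex algebra with $\D=d/dt$. Identify the free symbol $u(m)$ with $t^{m+\cN}u\in V_C\otimes\mathcal O$. Let $\tilde C$ be the span of these elements, and $\tilde A$ the span of those with $u\in A$. The right side of (\ref{ebr}) is the $0$-th product on $\tilde C$, and the relations (\ref{erel}) span $\D\tilde A$. The first product on $\tilde C$ has values in $\tilde A$, and the higher products vanish. The assertion now follows from $(\D p)_0=0$, $p_0\D q=\D(p_0q)$, $p_0q+q_0p=\D(p_1q)$ and $[p_0,q_0]=(p_0q)_0$.
\end{proof}

An $\Lie_g$-module is {\em restricted} if, for each $u\in C^\alpha$, the $u(m)$ kill any given vector for large $m$.

\begin{prop}\label{prec}
The $g$-twisted $V_C$-modules are the same as the restricted $\Lie_g$-modules. The $g$-twisted $V_B$-modules are those on which all modes of $E$ vanish.
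\end{prop}

\begin{proof}
A twisted module is a restricted $\Lie_g$-module by Proposition \ref{pbak}(2), and its structure is determined by this action. Conversely, let $W$ be restricted. The space $\tilde C$ is unchanged when we pass to the Jordan decomposition of $g$, so for this proof we use that decomposition.

For $u\in C$ define a field $f(u)$ by (\ref{emodes}). For fixed $m+k$, the right side of (\ref{ebr}) has degree at most one in $m$. Hence these fields are local with $r=2$. They generate a vertex algebra $V'$ as in Proposition \ref{pbak}(1). We have $fg=g'f$, so $f$ intertwines the Jordan components, and the modes of $f(u)$ are the $u(m)$.

Put $d_j(u,v)=f(u)_jf(v)-f(u_jv)$ for $j\ge0$. It vanishes for $j\ge2$. Comparing (\ref{ebr}) with the commutator formula for $V'$, we get
$$d_0(u,v)(s)+d_1((m+\cN)u,v)(s-1)=0$$
for $u\in C^\alpha$, $v\in C^\beta$, $m\in\alpha$ and $s\in\alpha+\beta$. Varying $m$, we see that all modes of all $d_1(u,v)$ vanish, and then so do those of all $d_0(u,v)$. The span of the $d_j(u,v)$ is stable under $\cN$, so $d_0=d_1=0$ by faithfulness. Also $f(\partial a)=\frac{d}{dx}f(a)$ by (\ref{erel}). By Proposition \ref{pvb}(1), $f$ extends to a homomorphism $V_C\to V'$, which intertwines $g$ and $g'$. Thus $W$ is a $g$-twisted $V_C$-module.

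The last assertion holds because $E$ is stable under $\sigma$ and $\cN$, and the kernel of $Y_W$ is an ideal.
\end{proof}

Define a linear operator $\Theta$ on $A$ by
$$\Theta a=(\theta+\cN)a\qquad\text{for }a\in A^{\theta+\Z},\quad -1<\theta\le0.$$
Define a modified product $A\times C\to C$ by $a\circ u=a*u+(\Theta a)_0u$, that is,
$$a\circ a'=aa',\qquad a\circ b=a*b-\pi(b)\Theta a.$$
For $a\in A^{\theta+\Z}$ as above and homogeneous $u\in C$, the identity (\ref{ebor}) with $n=-1$ and $m=\theta$ reads
\begin{multline}\label{eprod}
(a_{-1}u)(s)+((\Theta a)_0u)(s-1)\\
=\sum_{j\ge0}\big(a(\theta-1-j)u(s-\theta+j)+u(s-\theta-1-j)a(\theta+j)\big).
\end{multline}
Here $a(\theta+j)$ has negative degree, while $a(\theta-1-j)$ has degree $j-\theta\ge0$. If the total degree is zero, the only term on the right which can act nontrivially on a singular vector is therefore the first one with $\theta=j=0$. This proves:

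\begin{lem}\label{ltop}
Let $w$ be a singular vector of a $g$-twisted $V_C$-module. For $a\in A^\alpha$ and $u\in C^{-\alpha}$,
$$o(a_{-1}u-a*u)w=\delta_{\alpha,0}\,o(a)o(u)w-o(a\circ u)w.$$
\end{lem}

We now construct the Lie algebroid. Let $I$ be the ideal of $A$ generated by the $A^\alpha$ with $\alpha\ne0$, and put $\bar A=A/I=A^0/I^0$. Then $\Spec\bar A$ is the fixed point scheme of $\sigma$. Set
$$\hat\partial=\partial+\cN:A\to C,\qquad Q=I+A\circ\hat\partial A,\qquad P=C/Q.$$
Note that $a\circ\hat\partial a'=a*\partial a'+a\cN a'$.

\begin{lem}\label{lmod}
The product $\circ$ makes $P$ an $\R/\Z$-graded $A$-module.
\end{lem}

\begin{proof}
Let $a,a'\in A$ be homogeneous, and let $\theta,\theta',\theta''\in(-1,0]$ represent the classes of $a,a',aa'$. By (\ref{v1}) and the Leibniz rule for $\cN$ and $\pi(b)$,
\begin{multline*}
a\circ(a'\circ b)-(aa')\circ b=\pi(b)(a)\circ\hat\partial a'+\pi(b)(a')\circ\hat\partial a\\
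+(\theta''-\theta)\,a'\,\pi(b)(a)+(\theta''-\theta')\,a\,\pi(b)(a').
\end{multline*}
If $\theta''\ne\theta$ then $a'\in I$, and if $\theta''\ne\theta'$ then $a\in I$. So $a\circ(a'\circ u)-(aa')\circ u\in Q$ for all $u\in C$. This also shows that $A\circ Q\subset Q$. Finally $e\circ u=u$, since $\Theta e=0$.
\end{proof}

Define the $\bar A$-module
\begin{equation}\label{elg}
\fl_g=(P/IP)^0=C^0/R,\qquad R=A^0\circ\hat\partial A^0+\sum_{\alpha\ne0}A^\alpha\circ C^{-\alpha},
\end{equation}
and let $\ee$ be the image of $e$ in $\fl_g$. For $v\in C^0$ and $u\in C$ put
$$\{v,u\}=v_0u+(\cN v)_1u.$$
By (\ref{erel}) and (\ref{ebr}), the map $o$ identifies $C^0/\hat\partial A^0$, with this bracket, with the degree zero subalgebra $(\Lie_g)_{(0)}$.

\begin{prop}
With the bracket $\{\cdot,\cdot\}$ and the action on $\bar A$ induced by $\pi$, the module $\fl_g$ is a Lie $\bar A$-algebroid. The element $\ee$ is central and acts as zero on $\bar A$.
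\end{prop}

\begin{proof}
We claim that
\begin{equation}\label{eleib}
\{v,a\circ u\}=\pi(v)(a)\circ u+a\circ\{v,u\}\qquad(v\in C^0,\ a\in A,\ u\in C).
\end{equation}
This is immediate if $v$ or $u$ lies in $A$. For $v\in B^0$ and $u\in B$, by (\ref{v2}) and (\ref{v3}) the left side is
$$\pi(v)(a)*u+a*[v,u]+a\<\cN v,u\>-\pi(u)\pi(\cN v)a-\pi(v)\pi(u)\Theta a,$$
and the right side is
$$\pi(v)(a)*u+a*[v,u]+a\<\cN v,u\>-\pi(u)\Theta\pi(v)a-[\pi(v),\pi(u)]\Theta a.$$
They agree because $\pi(v)$ preserves each $A^\alpha$, so that $[\Theta,\pi(v)]=[\cN,\pi(v)]=\pi(\cN v)$.

We also have $\{v,\hat\partial a\}=\hat\partial(\pi(v)a)$ for $a\in A^0$. Hence $R/\hat\partial A^0$ is an ideal of the Lie algebra $C^0/\hat\partial A^0$. The derivations $\pi(v)$, $v\in C^0$, preserve $I$. Since $\pi(a\circ u)=a\pi(u)$, we have $\pi(R)A\subset I$. So $\fl_g$ acts on $\bar A$, and the axioms follow from this formula and (\ref{eleib}). The assertions on $\ee$ are clear.
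\end{proof}

A module for the Lie algebroid $\fl_g$ is said to be of {\em level one} if $\ee$ acts as the identity.

\begin{lem}\label{llevel}
Level one $\fl_g$-modules are the same as $(\Lie_g)_{(0)}$-modules on which
\begin{equation}\label{elevel}
o(e)=1,\qquad o(a\circ u)=\delta_{\alpha,0}\,o(a)o(u)\qquad(a\in A^\alpha,\ u\in C^{-\alpha}).
\end{equation}
\end{lem}

\begin{proof}
The image of $a\in A^0$ in $\fl_g$ is $\bar a\ee$, where $\bar a$ is its class in $\bar A$. It acts as $\bar a$ on a level one module, and (\ref{elevel}) follows. Conversely, (\ref{elevel}) implies that $o(R)=0$ and that $a\mapsto o(a)$ is an action of $\bar A$. The two axioms for a module are the relation $[o(v),o(a)]=o(\pi(v)a)$ and the case $\alpha=0$ of (\ref{elevel}).
\end{proof}

\begin{thm}\label{tuniv}
(1) For every $g$-twisted $V_B$-module $W$, the space $\Sing W$ is a level one $\fl_g$-module under the operators $o(u)$.

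(2) For every level one $\fl_g$-module $U$ there is a graded $g$-twisted $V_B$-module $M(U)$, generated by $M(U)(0)=U$, such that
$$\Hom_{V_B}(M(U),W)=\Hom_{\fl_g}(U,\Sing W)$$
for all $g$-twisted $V_B$-modules $W$.
\end{thm}

\begin{proof}
Clearly $\Sing W$ is stable under $(\Lie_g)_{(0)}$. So (1) follows from Lemmas \ref{ltop} and \ref{llevel}.

For (2), let $\Lie_\pm$ be the sums of the subspaces of $\Lie_g$ of positive and of negative degree. Let $\Lie_-$ act as zero on $U$, and induce from $(\Lie_g)_{(0)}\oplus\Lie_-$ to $\Lie_g$. We obtain a restricted module $\tilde M=\U(\Lie_+)\otimes U$, graded by nonnegative reals, with $\tilde M(0)=U$. By Proposition \ref{prec} and Lemma \ref{lgen} it is a graded twisted $V_C$-module.

Let $M'$ be the graded subspace spanned by the $c(k)w$, with $c\in E$ homogeneous and $w\in\tilde M$. By Proposition \ref{pvb}(2) and the commutator formula, the span of the modes of $E$ is stable under $\ad\Lie_g$. So $M'$ is a submodule and, moving the modes of $E$ to the right, we get
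$$M'=\sum_{c,k}\U(\Lie_+)\,c(k)U.$$
There are no vectors of negative degree, so $M'(0)$ is spanned by the $o(c)U$ with $c\in E^0$. These vanish by Lemmas \ref{ltop} and \ref{llevel}. Thus $M(U)=\tilde M/M'$ is a twisted $V_B$-module with $M(U)(0)=U$. A homomorphism $U\to\Sing W$ extends uniquely to $\tilde M$, and the extension kills $M'$.
\end{proof}

\begin{rem}\label{rzhu}
Level one modules are the modules for the associative algebra
$$Z_g=\U(\fl_g)\big/\big(\ee-1,\ \ (a\ee)\cdot l-al\ \big|\ a\in\bar A,\ l\in\fl_g\big),$$
where the dot is the product in $\U(\fl_g)$. By Theorem \ref{tuniv}, every singular vector of a twisted module is the image of $1\in M(Z_g)(0)=Z_g$ under a homomorphism. So for any $v\in V_B^0$, the operator $o(v)$ acts on all singular vectors as the element $o(v)1$ of $Z_g$. Moreover $Z_g$ acts faithfully on $M(Z_g)(0)$. Hence $Z_g$ is exactly the algebra of zero modes on singular vectors, which is the role of the twisted Zhu algebra in \cite{DLM,DK,HY}.
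\end{rem}

Let $L(U)$ be the quotient of $M(U)$ by the sum of all graded submodules with zero degree zero subspace. We arrive at the classification.

\begin{thm}\label{tclass}
Let $B$ be a vertex $A$-algebroid and let $g$ be a locally finite automorphism of $B$, with any splitting. The maps $U\mapsto L(U)$ and $W\mapsto W(0)$ are mutually inverse bijections between the isomorphism classes of simple level one $\fl_g$-modules and those of graded simple $g$-twisted $V_B$-modules. For simple $U$, the module $L(U)$ is also simple as an ungraded module, and $\Sing L(U)=U$.
\end{thm}

\begin{proof}
Every nonzero graded submodule of $L(U)$ meets $U$. A homogeneous singular vector $w$ generates a submodule in degrees at least that of $w$. Hence $\Sing L(U)=U$.

Let $U$ be simple and let $0\ne w\in L(U)$, with highest homogeneous component $w_h$. Some $y\in\U(\Lie_g)$ of degree $-h$ sends $w_h$ to a nonzero vector of $U$, and $y$ kills the other components of $w$. So $w$ generates $L(U)$, and $L(U)$ is simple.

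Conversely, let $W$ be graded simple. A nonzero $\fl_g$-submodule $U'$ of $W(0)$ generates the graded submodule $\U(\Lie_+)U'$, whose degree zero subspace is $U'$. So $U=W(0)$ is simple. The map $M(U)\to W$ is surjective, and its kernel is a maximal graded submodule with zero degree zero subspace. Therefore $W\cong L(U)$.
\end{proof}

\begin{rem}
Let $g=\sigma$ have order $T$ and let $\cN=0$. For $a\in A^{r/T+\Z}$ with $0<r<T$ we have $a\circ b=a*b-(1-r/T)a_0b$. So (\ref{elevel}) becomes the list of relations in \cite{LY2}, and we recover the classification proved there.
\end{rem}

The following lemma shows that the existence of a lowest degree is automatic in the main cases.

\begin{lem}\label{lsing}
Assume that $\sigma$ has finite order, or that $A$ is a finitely generated algebra and $B/(A*\partial A)$ is a finitely generated $A$-module. Then every nonzero subquotient of a lower bounded $g$-twisted $V_B$-module has a nonzero singular vector. In particular, every simple lower bounded module is isomorphic to some $L(U)$.
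\end{lem}

\begin{proof}
It suffices to find $\epsilon>0$ and a set $\Sigma$ of modes of degree at most $-\epsilon$ such that any vector killed by $\Sigma$ is singular. Indeed, every vector of a subquotient is killed by all sufficiently long products of elements of $\Sigma$. For the last assertion, a homogeneous singular vector of a simple module generates it, and so has the lowest degree.

If $\sigma$ has finite order, take all modes of $C$ of negative degree. In the other case, choose finitely many homogeneous generators of $A$ and of $B/(A*\partial A)$, lift the latter to homogeneous elements of $B$, and let $\Sigma$ consist of their modes of negative degree. Let $w$ be killed by $\Sigma$. Call a homogeneous $u\in C$ {\em good} if all its modes of negative degree kill $w$. If $a\in A$ and $u$ are good and the total degree in (\ref{eprod}) is negative, then the right side kills $w$. For $u\in A$ the second term on the left is absent. So all homogeneous elements of $A$ are good, and by (\ref{erel}) so are those of $\partial A$. The second term on the left now kills $w$ for every $u$, so $a*u$ is good whenever $u$ is. Hence $w$ is singular.
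\end{proof}

Now let $g$ be an arbitrary automorphism of $B$. Call a $g$-stable subspace $K=K_0\oplus K_1$ of $A\oplus B$ {\em admissible} if the operations descend to make $B/K_1$ a vertex $A/K_0$-algebroid on which $g$ is locally finite. The intersection of two admissible subspaces is admissible. Let ${\rm Irr}(K)$ be the set of isomorphism classes of simple level one modules for the Lie algebroid (\ref{elg}) of this quotient, with its canonical splitting. For $K'\subset K$, pulling back gives an inclusion ${\rm Irr}(K)\subset{\rm Irr}(K')$.

\begin{thm}\label{tall}
For any automorphism $g$ of $B$, the map $U\mapsto L(U)$ is a bijection from the directed union of the sets ${\rm Irr}(K)$ to the set of isomorphism classes of graded simple $g$-twisted $V_B$-modules.
\end{thm}

\begin{proof}
Let $W$ be a twisted module, and let $K_0$ and $K_1$ be the kernels of $Y_W$ on $A$ and on $B$. As $\ker Y_W$ is a $g$-stable ideal, the operations descend to the quotient. The map $Y_W$ embeds $A/K_0$ and $B/K_1$ in the space of logarithmic fields, carrying $g$ to the substitution $x\mapsto e^{-2\pi\ii}x$. So $g$ is locally finite on the quotient, and $K$ is admissible. By Proposition \ref{pvb}, $Y_W$ factors through the surjection $V_B\to V_{B/K_1}$. Any two twisted modules thus factor through a common such quotient, and Theorem \ref{tclass} applies.
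\end{proof}

\section{Existence of graded twisted modules}

We return to a locally finite automorphism $g$ with a splitting $(\sigma,\cN)$. By Theorem \ref{tclass}, graded simple twisted modules exist if and only if $Z_g\ne0$. In this section we reduce that question to linear algebra at a point. As $\fl_g$ need not be projective, we avoid any P-B-W theorem for Lie algebroids.

For a prime ideal $\fp$ of $\bar A$, let $k(\fp)$ be its residue field. Set
$$S_g=\{\fp\in\Spec\bar A\mid \ee\otimes1\ne0\text{ in }\fl_g\otimes_{\bar A}k(\fp)\}.$$

\begin{lem}\label{lnec}
Let $\fa\subset\bar A$ be the annihilator of a level one $\fl_g$-module $U$. Every prime $\fp$ which is minimal over $\fa$ belongs to $S_g$.
\end{lem}

\begin{proof}
Otherwise $s\ee=\sum_{j}a_jl_j$, a finite sum with $s\notin\fp$, $a_j\in\fp$ and $l_j\in\fl_g$. Let $\fb$ be the ideal generated by the $a_j$. Then $sU\subset\fb U$, and so $s^nU\subset\fb^nU$ for all $n$. By the minimality of $\fp$, the finitely generated ideal $\fb$ becomes nilpotent in $(\bar A/\fa)_\fp$. So $s'\fb^n\subset\fa$ for some $n$ and some $s'\notin\fp$. Then $s's^n\in\fa\subset\fp$, a contradiction.
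\end{proof}

\begin{lem}\label{lsuff}
For every $\fp\in S_g$ there is a level one $\fl_g$-module whose annihilator in $\bar A$ is contained in $\fp$.
\end{lem}

\begin{proof}
Put $\K=k(\fp)$, $A'=\bar A\otimes\K$ and $\fl=\fl_g\otimes\K$, and work over $\K$. Let $\chi:A'\to\K$ be the natural surjection and $\fm$ its kernel. Then $\fl/\fm\fl=\fl_g\otimes_{\bar A}\K$. The Lie subalgebra
$$\fs=\{l\in\fl\mid l(\fm)\subset\fm\}$$
contains $\fm\fl$ as an ideal, and $\ee$ is a nonzero central element of $\fs/\fm\fl$. By the P-B-W theorem for Lie algebras, the $\fs$-module $F=\U(\fs/\fm\fl)/(\ee-1)$ is nonzero.

Let $\rho$ be the representation of the Lie algebra $\fl$ on the coinduced module
$$U=\Hom_{\U(\fs)}(\U(\fl),F).$$
The evaluation $\ev:U\to F$ at $1$ is a surjective $\fs$-homomorphism, and its kernel contains no nonzero $\fl$-submodule. Let $\Delta$ be the span of the operators
$$\rho(\ee)-1,\qquad \rho(al)-\rho(a\ee)\rho(l)\qquad(a\in A',\ l\in\fl).$$
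Since $[l',al]=l'(a)l+a[l',l]$ and $[l',a\ee]=l'(a)\ee$, we have $[\rho(\fl),\Delta]\subset\Delta$. So $\Delta U$ is a submodule.

Now $(a-\chi(a))l$ belongs to $\fm\fl$, which acts as zero on $F$. Hence $\ev\rho(al)=\chi(a)\ev\rho(l)$, and in particular $\ev\rho(a\ee)=\chi(a)\ev$. It follows that $\ev(\Delta U)=0$, so $\Delta=0$. Thus $U$ is a level one module, on which $a$ acts as $\rho(a\ee)$. If $a$ annihilates $U$, then $\chi(a)\ev=0$, so $\chi(a)=0$.
\end{proof}

The next lemma explains why the inhomogeneous relations in (\ref{elevel}) are consistent: their constant terms are given by a trace.

\begin{lem}\label{ltrace}
Every prime of $\bar A$ which contains the image of $\cN A$ belongs to $S_g$.
\end{lem}

\begin{proof}
Let $\K$ be the residue field, and extend the scalars of $A$ and $B$ to $\K$. Let $\chi:A\to\K$ be the resulting point and $\fm$ its kernel. Then $\fm$ contains $I$ and $\cN A$. So $\fm$ and $\fm^2$ are graded and stable under $\cN$, and $\Theta$ acts on $\fm/\fm^2$.

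Let $B'$ be the subspace of those $b\in B$ for which $\pi(b)$ preserves $\fm$ and induces an operator of finite rank on $\fm/\fm^2$. Define
$$\lambda(b)={\rm tr}\big(\pi(b)\Theta\,\big|\,\fm/\fm^2\big)\qquad(b\in B').$$
Extend $\lambda$ to a $\K$-linear form on $B$ in any way, and put $\lambda=\chi$ on $A$.

Let $a\in\fm$ and $b\in B$. Then $a*b\in B'$, and $\pi(a*b)\Theta$ induces on $\fm/\fm^2$ the operator $a'\mapsto\chi(\pi(b)\Theta a')\,a$. It has rank at most one and trace $\chi(\pi(b)\Theta a)$. Thus $\lambda(a\circ b)=0$. As $e\circ u=u$, we conclude that
$$\lambda(a\circ u)=\chi(a)\lambda(u)\qquad(a\in A,\ u\in C).$$
Also $\lambda(\hat\partial a)=0$, because $\pi\partial=0$ and $\cN A\subset\fm$. Hence $\lambda(R)=0$, and $\lambda$ induces an $\bar A$-linear map $\fl_g\to\K$ with $\lambda(\ee)=1$.
\end{proof}

By a {\em fixed point} of $g$ we mean a prime ideal of $A$ containing $(g-1)A$. If $A$ is finitely generated, one exists exactly when $g$ preserves a maximal ideal.

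\begin{thm}\label{texist}
Let $B$ be a vertex $A$-algebroid and let $g$ be a locally finite automorphism of $B$, with any splitting.

(1) A graded simple $g$-twisted $V_B$-module exists if and only if $S_g\ne\emptyset$. More precisely, the radical of the kernel of $\bar A\to Z_g$ is the intersection of the primes in $S_g$.

(2) For the canonical splitting, $S_g$ contains every fixed point of $g$. So graded simple twisted modules exist whenever $g$ has a fixed point.

(3) Suppose that $g=\sigma$ and $\cN=0$, as for the canonical splitting of an automorphism of finite order. Then graded simple twisted modules exist if and only if $g$ has a fixed point. Moreover, the kernel of $\bar A\to Z_g$ consists of nilpotent elements.
\end{thm}

\begin{proof}
The kernel $\fa$ of $\bar A\to Z_g$ annihilates every level one module. By Lemma \ref{lsuff} it lies in every prime of $S_g$. It is the annihilator of the regular module $Z_g$, so its minimal primes lie in $S_g$ by Lemma \ref{lnec}. This gives the formula for the radical. The algebra $Z_g$ has a simple module if and only if $\fa\ne\bar A$, and (1) follows from Theorem \ref{tclass}.

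For the canonical splitting, $g-1$ is invertible on the generalized eigenspaces with eigenvalue different from $1$. On the remaining one, $\sigma=1$ and $\cN$ is a series in $g-1$ without constant term. So $(g-1)A$ contains $(\sigma-1)A$ and $\cN A$, and (2) follows from Lemma \ref{ltrace}.

In (3), $\Spec\bar A$ is the set of fixed points of $g$, and $S_g=\Spec\bar A$ by Lemma \ref{ltrace}.
\end{proof}

We give three examples which show that the theorem is sharp.

\begin{exa}
The kernel in (3) can be nonzero. Let $A=\C e\oplus\mathfrak n$, where $\mathfrak n=\C y\oplus\C z$ and $\mathfrak n^2=0$. Let $B$ have the basis $b,\partial y,\partial z$, with $\partial e=0$ and $\mathfrak n*B=0$. Set
$$\pi(b)y=z,\qquad [b,\partial y]=\partial z,\qquad \<b,\partial y\>=\<\partial y,b\>=z,$$
and let all other values of $\pi$, the bracket and the pairing on basis vectors be zero. The axioms hold: all double brackets vanish, $\pi(b)^2=0$, and $\pi$ and the pairing take values in $\C z$. Let $g$ change the signs of $y$, $b$, $\partial y$ and fix $e$, $z$, $\partial z$. Then $\bar A=\C[z]/(z^2)$, while $y\circ b=z/2$ lies in $R$. So $z$ is nonzero in $\bar A$ and zero in $Z_g$.
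\end{exa}

\begin{exa}
A fixed point of $\sigma$ is not enough in (2). Take $A=\C[y]$, $B=0$ and $gy=y+2\pi\ii$. Then $\sigma=1$ and $\cN=d/dy$. We have $e=\hat\partial y\in R$, so $S_g$ is empty.
\end{exa}

\begin{exa}
Local finiteness cannot be omitted in (2). Let $V_B$ be the $\beta\gamma$ system with $A=\C[y,z]$. The map $(y,z)\mapsto(z,z^2-y)$ is the composite of a linear map and the exponential of $-z^2\partial/\partial y$. Both factors lift to $B$, the second as the exponential of a locally nilpotent zero mode. The resulting automorphism $g$ fixes the origin. It is not locally finite, since its $n$-th iterate has degree $2^n$. As $V_B$ is simple, a nonzero twisted module would be faithful. By the proof of Theorem \ref{tall}, there is no such module.
\end{exa}

\section{Twisted modules for chiral differential operators}

In this section $X=\Spec A$ is a smooth affine variety and $\T=\Der A$. We assume that
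\begin{equation}\label{eexact}
0\longrightarrow\Omega^1_A\longrightarrow B\stackrel{\pi}{\longrightarrow}\T\longrightarrow0
\end{equation}
is exact, where $a\,da'$ is sent to $a*\partial a'$. Then $V_B$ is an algebra of {\em chiral differential operators} on $X$ \cite{GMS}. We keep a locally finite automorphism $g$ with a splitting $(\sigma,\cN)$, and we determine all lower bounded twisted modules.

The eigenspaces of $\sigma$ grade $A$ by a finitely generated abelian group. So $X^\sigma=\Spec\bar A$ is the fixed scheme of a diagonalizable group, and it is smooth by \cite{Iv}.

\begin{prop}\label{ptdo}
The sequence $0\to\bar A\to\fl_g\to\Der\bar A\to0$, with first map $a\mapsto a\ee$, is exact.
\end{prop}

\begin{proof}
By (\ref{elg}) and (\ref{eexact}), $\fl_g/\bar A\ee=(\T/I\T)^0$. Since $\Omega_A^1$ is projective, $\T/I\T=\Der(A,\bar A)$. A derivation $A\to\bar A$ of degree zero is the same as a derivation of $\bar A$. It remains to prove injectivity.

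If $\sum_j a_j*\partial a_j'=0$ in $B$, then $\sum_j a_j\,da_j'=0$ by (\ref{eexact}), and so $\sum_j a_j\cN a_j'=0$. Hence $Q\cap A=I$, and Lemma \ref{lmod} gives an exact sequence of $A$-modules $0\to\bar A\to P\to\T\to0$. It splits because $\T$ is projective. A retraction $P\to\bar A$ kills $IP$, so it induces a retraction $\fl_g\to\bar A$.
\end{proof}

Thus $\fl_g$ is a Picard algebroid, and $Z_g$ is an algebra of twisted differential operators on $X^\sigma$ in the sense of \cite[Section 2.1]{BB}.

The vertex algebra $V_B$ need not have a conformal vector. We construct a substitute for $L(0)$, modelled on the conformal vector of the $\beta\gamma$ system (cf.\ \cite{MSV}).

\begin{lem}\label{lH}
There is a finite sum $H$ of modes of $V_B$ such that, on every $g$-twisted $V_B$-module $W$,
$$H\,\Sing W=0,\qquad (\ad H-\deg y)^2y=0$$
for every mode $y$ of a homogeneous element of $C$.
\end{lem}

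\begin{proof}
Let $J$ be the vertex subalgebra generated by $A$. It is commutative, it contains $\Omega_A^1$, and it is stable under the $b_n$ with $b\in B$ and $n\ge0$. For $a\in A$, $b\in B$ and $\eta\in\Omega^1_A$, the iterate and commutator formulas in $V_B$ give
$$(a*b)_{-1}\eta\equiv a_{-1}b_{-1}\eta\equiv b_{-1}(a*\eta)\pmod J.$$
So $\pi(b)\otimes\eta\mapsto b_{-1}\eta$ defines a linear map $\mu:\T\otimes_A\Omega_A^1\to V_B/J$.

The identity element $\iota$ of $\End_A\T=\T\otimes_A\Omega_A^1$ is invariant under $\sigma$. Write $\iota=\sum_j\pi(b^j)\otimes dx^j$ with $x^j\in A^{\alpha_j}$ and $b^j\in B^{-\alpha_j}$. Then
$$\sum_j\xi(x^j)\,\pi(b^j)=\xi\quad(\xi\in\T),\qquad \sum_j\pi(b^j)(a)\,dx^j=da\quad(a\in A).$$
Put $\omega=\sum_jb^j_{-1}\partial x^j\in(V_B)^0_{(2)}$. For $a\in A$ we have $a_n\omega=\sum_j(a_0b^j)_{n-1}\partial x^j$ for $n\ge0$. Hence $a_0\omega=-\partial a$ and $a_n\omega=0$ for $n\ge1$.

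Let $b\in B$. The class of $b_0\omega$ modulo $J$ is the image under $\mu$ of the Lie derivative of $\iota$ along $\pi(b)$. So $b_0\omega\in J$. Next,
$$b_1\omega\equiv\sum_jb^j_{-1}\big(\pi(b)x^j\big)\equiv\sum_j\pi(b)(x^j)*b^j\equiv b\pmod J,$$
and $b_n\omega\in A$ for $n\ge2$. Applying the commutator formula to $[u(m),\omega(1)]$, we obtain
\begin{equation}\label{eom}
[\omega(1),u(m)]\equiv(\deg u(m))\,u(m)-(\cN u)(m)
\end{equation}
for homogeneous $u\in C$. Here $\equiv$ means equality if $u\in A$, and equality modulo modes of $J$ of the same degree if $u\in B$.

Choose $\nu\in B^0$ with $\pi(\nu)=\cN|_A$. For $b\in B$, the element $[\nu,b]-\cN b$ lies in $\ker\pi=\Omega_A^1$. So, in the same sense,
\begin{equation}\label{enu}
[\nu(0),u(m)]\equiv(\cN u)(m).
\end{equation}

We now compute $\omega(1)$ on singular vectors. Apply (\ref{ebor}) to $b^j$ and $\partial x^j$, with $n=-1$, $0<m\le1$ and $k=1-m$. On singular vectors the right side is $\delta_{\alpha_j,0}\,o(b^j)o(\partial x^j)$. The left side is $(b^j_{-1}\partial x^j)(1)$ plus the zero mode of an element of $A^0+\partial A^0$. Since $o(\partial x^j)=-o(\cN x^j)$ when $\alpha_j=0$, it follows from (\ref{elevel}) that $\omega(1)$ acts on singular vectors as $o(z)$, for a fixed $z\in C^0$ with
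$$\pi(z)=-\sum_{\alpha_j=0}(\cN x^j)\,\pi(b^j)\equiv-\cN|_A\pmod{I\T}.$$
By Proposition \ref{ptdo}, the image of $z+\nu$ in $\fl_g$ is that of some $f\in A^0$. Set
$$H=\omega(1)+\nu(0)-f(-1).$$
Then $H$ kills all singular vectors.

By (\ref{eom}) and (\ref{enu}), $[H,y]=(\deg y)y$ for every mode $y$ of $A$. By Lemma \ref{lgen}, applied to vectors $(w,Hw)\in W\oplus W$, the same holds for every mode of a homogeneous element of $J$. For a mode $y$ of $B$, the operator $[H,y]-(\deg y)y$ is a sum of modes of $J$ of degree $\deg y$. This proves the lemma.
\end{proof}

\begin{thm}\label{tcdo}
Let $V_B$ be an algebra of chiral differential operators on a smooth affine variety $X$, and let $g$ be a locally finite automorphism of $B$, with any splitting. Then $W\mapsto\Sing W$ is an equivalence from the category of lower bounded $g$-twisted $V_B$-modules, with all module homomorphisms, to the category of modules for the algebra $Z_g$ of twisted differential operators on $X^\sigma$. A quasi-inverse is $U\mapsto M(U)=L(U)$.
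\end{thm}

\begin{proof}
By Lemma \ref{lH}, a mode $y$ of $C$ maps the generalized $h$-eigenspace of $H$ into the generalized $(h+\deg y)$-eigenspace. So $H-h$ is locally nilpotent on $M(U)(h)$. As $H$ kills singular vectors, $\Sing M(U)=U$. By Lemma \ref{lsing}, every nonzero submodule of $M(U)$ therefore meets $U$. In particular $M(U)=L(U)$.

Let $W$ be lower bounded and put $U=\Sing W$. The natural map $M(U)\to W$ is injective on $U$, hence injective. We identify $M(U)$ with its image. Suppose that $W\ne M(U)$. By Lemma \ref{lsing} there is $w\in W\setminus M(U)$ whose image in $W/M(U)$ is singular. Then $Hw\in M(U)$. Since $H$ is bijective on $\coprod_{h>0}M(U)(h)$, we may subtract an element of this space from $w$ and assume that $Hw\in U$. So $H^2w=0$.

If $y$ is a mode of $C$ of negative degree, then $yw$ lies in $M(U)$ and in the generalized eigenspace of $H$ for the eigenvalue $\deg y<0$. Hence $yw=0$. Thus $w\in\Sing W=U$, a contradiction. So the unit and the counit of the adjunction in Theorem \ref{tuniv} are isomorphisms.
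\end{proof}

\begin{coro}
In the setting of Theorem \ref{tcdo}, nonzero lower bounded twisted modules exist if and only if $X^\sigma\ne\emptyset$. If $X^\sigma$ is finite, then every lower bounded twisted module is a direct sum of simple ones, and the simple ones are indexed by the points of $X^\sigma$.
\end{coro}

\begin{proof}
The algebra $Z_g$ contains $\bar A$, and it equals $\bar A$ if $X^\sigma$ is finite.
\end{proof}

\begin{exa}
Let $A=\C[y]$ or $\C[y,y^{-1}]$, and let $B=A*\beta\oplus A*\partial y$ be the vertex algebroid of the $\beta\gamma$ system or of its localization. Here $\pi(\beta)=d/dy$ and $[\beta,\beta]=\<\beta,\beta\>=0$.

For $A=\C[y]$, the translation $g=e^{2\pi\ii\beta_0}$ has no fixed point. Its canonical splitting is $(1,\beta_0)$, so its lower bounded twisted modules correspond to twisted $D$-modules on the whole line. Thus the converse of Theorem \ref{texist}(2) fails for unipotent automorphisms.

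For $A=\C[y,y^{-1}]$, let $g$ be the involution $y\mapsto-y$, $\beta\mapsto-\beta$. It has no fixed point, so there is no nonzero $\frac12\N$-graded twisted module. But $g$ also has the splitting with $\sigma=1$, $\cN y=y/2$ and $\cN\beta=-\beta/2$. For this splitting, the lower bounded twisted modules correspond to twisted $D$-modules on $\C^\times$. So even for automorphisms of finite order, Theorem \ref{tclass} classifies simple twisted modules which lie outside the classification of \cite{LY2}.
\end{exa}

\end{document}
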